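\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sv}{\mathsf v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Multi-species exclusion with long jumps]{Equilibrium fluctuations for multi-species exclusion with long jumps: all densities, weak and strong asymmetry}
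\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equilibrium fluctuations of an exclusion process on $\Z$ with any number of species, at arbitrary densities. Particles at distance $z$ are exchanged at a rate of order $|z|^{-1-\gamma}$, with a species-dependent asymmetry of strength $K_n$. On the time scale of the symmetric dynamics, we determine the behaviour of each normal mode for every $\gamma>0$ and every order of magnitude of $K_n$. Up to an explicit threshold, the modes converge to independent solutions of fractional stochastic Burgers or Ornstein--Uhlenbeck equations. Above it, the self-coupled modes equilibrate instantaneously and are not tight, while the other modes still converge. For $\gamma>2$ and asymmetry of order one their limit is not Gaussian: it is an Ornstein--Uhlenbeck field translated by an independent Brownian motion.
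\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a one-dimensional system with several conservation laws, nonlinear fluctuating hydrodynamics \cite{Spohn} predicts that the equilibrium fluctuations split into normal modes, each with its own velocity. A mode that is coupled to itself should lie in the KPZ class, and under weak asymmetry it should solve the stochastic Burgers equation (SBE). With one conservation law, such limits are proved using the energy solutions of \cite{GJ14,GP18}; see \cite{GJ17,GJ18,Set16} for long jumps. Burgers limits for two modes with different velocities were obtained for the nearest-neighbour ABC model \cite{CGMO}, for a chain of oscillators \cite{HO} and for an exclusion process carrying energy \cite{DS}.

The closest work to ours is that of Cannizzaro, Cardoso, Gr\"afner and Occelli \cite{CCGO}, on the ABC model with jump rates of order $|z|^{-1-\gamma}$ and asymmetry $K_n$. Let $\Theta(n)$ be the time scale of the symmetric dynamics and $K^\star=\lim\Theta(n)K_nn^{-3/2}$. Their Theorems 2.12 and 2.13 give Ornstein--Uhlenbeck (OU) or Burgers limits for three species of density $1/3$ each, provided that $K^\star<\infty$. At $\gamma=2$ they need $K_n\ll(\log n)^{3/4}n^{-1/2}$, which excludes the Burgers regime $K_n\asymp n^{-1/2}\log n$. We remove all these restrictions.

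\medskip
\noindent\textbf{Main results and novelties.}
Each species has a real parameter $E$, which we call its level. There is one \emph{Burgers mode} between any two consecutive levels. The remaining modes distinguish species of the same level, and we call them \emph{colour modes}. For any number of species and any densities, Theorems \ref{thm1} and \ref{thm2} give the following picture.
\begin{center}
\begin{tabular}{l|l|l}
regime & Burgers modes & colour modes\\ \hline
$K^\star=0$ & OU & OU\\
$0<K^\star<\infty$ & SBE & OU\\
$K^\star=\infty$, and $\gamma\le2$ or $K_n\to0$ & instant equilibration & OU\\
$\gamma>2$ and $K_n\to K>0$ & instant equilibration & OU in a Brownian frame
\end{tabular}
\end{center}
\begin{itemize}
\item The first two lines include $\gamma=2$ and coinciding velocities. We prove that the limits are independent. This does not follow at once from independence of the noises, since at $\gamma=3/2$ only uniqueness in law is available.
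\item The threshold is sharp: the vector of fields is tight if and only if $\Theta(n)K_nn^{-3/2}$ is bounded.
\item In the last line the asymmetry does not vanish. The colour modes are diffusive, as mode coupling theory predicts, but not Gaussian. Rigid Brownian translations of fluctuations are known for hard rods \cite{FO}, and a related mechanism is discussed in the physics literature \cite{GMV}.
\end{itemize}
For $K^\star=\infty$ we prove convergence of the colour modes only in finite-dimensional distributions. We do not study the Burgers modes on the shorter time scale $n^{3/2}/K_n$, where the KPZ fixed point is expected.

\medskip
\noindent\textbf{Strategy of the proof.}
A single Fourier estimate, Lemma \ref{lemtrace}, replaces the block estimates of \cite{CCGO} and loses nothing at $\gamma=2$. Products of different modes vanish because the fields move past each other faster than they evolve. We then show that the conditional densities of a limit point are finite-energy solutions of a Kolmogorov equation. Uniqueness for this equation, proved with the Fock space methods of \cite{GP20,GPP}, gives independence.

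When $K^\star=\infty$, the same argument produces a finite-energy invariant of the inviscid Burgers generator. A Liouville theorem shows that it is constant. Its proof uses the fact that a change of density changes the velocity, an idea familiar from \cite{BS}.

The colour modes are governed by tagged particles. We write each displacement as a martingale plus a remainder, in the manner of Kipnis and Varadhan \cite{KLO}. The remainder need not vanish, but it is common to all nearby particles of the same level, and a conservation law identifies it. For related results on tagged particles and currents in asymmetric exclusion, see \cite{Kip,FF,Set06}.

\medskip
\noindent\textbf{Organisation of the paper.}
Section \ref{secmodel} contains the model and the results. Tightness is proved in Section \ref{sectight}, using the estimates of Section \ref{secquad}. Section \ref{secchar} proves Theorem \ref{thm1} and Theorem \ref{thm2}(a), with the crossed fields treated in Section \ref{seccross}. Section \ref{seccol} proves the rest of Theorem \ref{thm2}. The uniqueness and Liouville theorems are in the appendices.

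\section{The multi-species model}\label{secmodel}

\subsection{Rates and invariant measures}
Let $S$ be a set of $d+1\ge2$ species and $\rho$ a probability measure on $S$ with positive weights. Let $E:S\to\R$. Only differences of $E$ will matter, so we assume $\rho(E)=0$. For $f:S\to\R$ and $\eta\in S^\Z$, write $f_x=f(\eta(x))$.

Fix $\gamma>0$ and a probability $p(z)=c^{\pm}|z|^{-1-\gamma}$, $\pm z\ge1$, with $c^\pm\ge0$. Let $s$ and $a$ be its even and odd parts. We write $\nabla_{x,y}F$ for the change in $F$ when the contents of $x$ and $y$ are exchanged. The generator is
\[
\mathsf L_n=\sum_{x,y}p(y-x)\big[1+K_n(E_x-E_y)\big]\nabla_{x,y}=:\mathsf S+K_n\mathsf A .
\]
Thus the bond $b=\{x,y\}$ is used at rate
\[
c_b=2s(y-x)+2K_na(y-x)(E_x-E_y).
\]
For $d=2$ this is the model of \cite{CCGO}. As there, we keep the rates positive by assuming $0\le2K_n(\max E-\min E)\le1$. Then $s_b\le c_b\le3s_b$, where $s_b=s(y-x)$. If $c^+=c^-$ or $E$ is constant, the generator does not depend on $K_n$, and we set $K_n=0$.

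Let $\nu=\rho^{\otimes\Z}$. In $L^2(\nu)$ the operator $\mathsf S$ is symmetric, and $\mathsf A$ is antisymmetric because $\sum_za(z)=0$. Hence $\nu$ is invariant, and time reversal replaces $E$ by $-E$. Put
\[
\alpha=\gamma\wedge2,\qquad
\Theta=\Theta(n)=\begin{cases}n^\alpha,&\gamma\ne2,\\ n^2/\log n,&\gamma=2,\end{cases}\qquad
\kappa_n=\frac{\Theta K_n}{n^{3/2}} .
\]
Let $(\eta^n_t)_{t\le T}$ be the process with generator $\Theta\mathsf L_n$ and initial law $\nu$. We assume that $K_n\to K$ and $\kappa_n\to K^\star\in[0,\infty]$. This is no restriction, as all our arguments apply along subsequences. Note that $K^\star>0$ forces $\gamma\ge3/2$, and $K^\star=\infty$ forces $\gamma>3/2$.

\subsection{Density fluctuation fields}
The values of $E$ are called \emph{levels}. The next lemma is the linearised form of the hydrodynamic structure described in \cite{SZ}.

\begin{lem}\label{lemmodes}
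The mean-zero functions in $L^2(\rho)$ have an orthonormal basis $f^1,\dots,f^d$ with
\begin{equation}\label{eigen}
Ef^i=\lambda_if^i+e_i,\qquad e_i=\rho(Ef^i),
\end{equation}
consisting of functions of two kinds.
\begin{itemize}
\item \emph{Burgers modes.} Between any two consecutive levels there is one root $\lambda_i$ of $\rho((E-\lambda)^{-1})=0$. For it, $f^i=e_i/(E-\lambda_i)$ and $e_i=\rho((E-\lambda_i)^{-2})^{-1/2}$.
\item \emph{Colour modes.} Here $\lambda_i$ is a level, $f^i$ is supported on $\{E=\lambda_i\}$, and $e_i=0$.
\end{itemize}
In particular $E=\sum_je_jf^j$, and $\lambda_j\ne\lambda_i$ whenever $j\ne i$ and $e_j\ne0$.
\end{lem}
\begin{proof}
Between consecutive levels, $\rho((E-\lambda)^{-1})$ increases from $-\infty$ to $\infty$. On each level set choose an orthonormal basis of the mean-zero functions. Altogether this gives $d$ eigenvectors of the symmetric operator $f\mapsto Ef-\rho(Ef)$ on mean-zero functions. Those with different eigenvalues are orthogonal.
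\end{proof}

For $\gamma>1$ let $m_a=\sum_zza(z)$. Let $m_n$ be $0$, $n\sum_{|z|\le n}za(z)$ or $\Theta m_a$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. Write $H^\xi=H(\cdot-\xi)$. The normal fields are
\[
\cZ^{n,i}_t(H)=\frac1{\sqrt n}\sum_xH\Big(\frac{x-t\sv^i_n}n\Big)f^i(\eta^n_t(x)),\qquad \sv^i_n=2K_n\lambda_im_n .
\]
For three species of equal density these are, up to normalisation, the fields of \cite{CCGO}. At each time $\cZ^n_t$ converges in law to a vector of independent standard white noises. Also,
\begin{equation}\label{static}
\|\cZ^{n,i}_t(H)\|_{L^4}\le C\|H\|_{H^1(\R)} .
\end{equation}
Norms without a subscript are $L^2$ norms, and $\iota=\sqrt{-1}$.

\subsection{Martingale problems}
Define
\[
\psi_n(k)=2\Theta\sum_zs(z)\big(1-\cos\tfrac{kz}n\big),\qquad
\omega_n(k)=\Theta\sum_za(z)\sin\tfrac{kz}n-\tfrac knm_n .
\]
Riemann sums (for $\gamma<2$) and Taylor's formula (for $\gamma\ge2$) give
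\begin{equation}\label{symb}
\psi_n(k)\to D|k|^\alpha,\qquad\omega_n(k)\to\omega(k),\qquad\psi_n(k)+|\omega_n(k)|\le C(1+k^2).
\end{equation}
For $\gamma<2$,
\[
D=2(c^++c^-)\int_0^\infty\frac{1-\cos r}{r^{1+\gamma}}\dd r,\qquad
\omega(k)=(c^+-c^-)\int_0^\infty\frac{\sin kr-k\theta^\gamma(r)}{r^{1+\gamma}}\dd r,
\]
where $\theta^\gamma(r)$ is $0$, $r\one_{r\le1}$ or $r$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. For $\gamma\ge2$ we have $\omega=0$, with $D=c^++c^-$ if $\gamma=2$ and $D=\sum_zz^2s(z)$ if $\gamma>2$.

Let $\LL_\lambda$ be the operator that multiplies $e^{\iota k\cdot}$ by $-D|k|^\alpha+2\iota K\lambda\omega(k)$, and let $\cP(H)=-\langle H,\LL_0H\rangle$. We consider
\begin{equation}\label{sbe}
\partial_t\cZ=\LL_\lambda^*\cZ+\kappa\nabla\cZ^2+\sqrt{-2\LL_0}\,\dot{\mathcal W},
\end{equation}
where $\dot{\mathcal W}$ is a space-time white noise, and $\kappa=0$ if $\gamma<3/2$. An \emph{$\eps$-mollifier} is a bounded probability density supported in $[-\eps,\eps]$.

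\begin{definition}\label{defsbe}
A continuous $\cS'(\R)$-valued process $\cZ$ is a stationary solution of $SBE(\lambda,\kappa)$ if each $\cZ_t$ is a standard white noise and the following hold for $H\in\cS(\R)$.
\begin{enumerate}
\item For any two pairs $(\phi_1,\phi_2)$ of $\eps$-mollifiers, the corresponding integrals
\[
\int_{t_0}^t\!\int H'(\xi)\cZ_r(\phi_1^\xi)\cZ_r(\phi_2^\xi)\dd\xi\dd r
\]
differ by at most $C\eps^{1/2}(t-t_0)\|H'\|^2$ in mean square. We denote by $\mathcal B_t(H)$ their limit as $\eps\to0$, for $t_0=0$.
\item $\cZ_t(H)-\cZ_0(H)-\int_0^t\cZ_r(\LL_\lambda H)\dd r+\kappa\mathcal B_t(H)$ is a continuous martingale with bracket $2t\cP(H)$.
\item $(\cZ_{T-t})_{t\le T}$ satisfies (2) with $(-\lambda,-\kappa)$ in place of $(\lambda,\kappa)$.
\end{enumerate}
If $\kappa=0$ we drop (1) and (3), and write $OU(\lambda)$.
\end{definition}

These are the solutions of \cite{CCGO}, normalised to unit variance. They are unique in law \cite{GP18,GP20,GPP}, \cite[Prop.~2.9]{CCGO}; our proof of convergence does not use this. The solution of $OU(\lambda)$ is the centred Gaussian process with $\E[\cZ_r(G)\cZ_t(H)]=\langle G,e^{(t-r)\LL_\lambda}H\rangle$ for $r\le t$.

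\subsection{Main results}

\begin{thm}\label{thm1}
Let $\gamma>0$ and $K^\star<\infty$. Then $(\cZ^{n,1},\dots,\cZ^{n,d})$ converges in law in $\cD([0,T],\cS'(\R)^d)$ to a vector of independent processes. The $i$-th is the stationary solution of $SBE(\lambda_i,\kappa^i)$, where $\kappa^i=2K^\star m_ae_i$ (and $\kappa^i=0$ if $K^\star=0$).
\end{thm}

\begin{thm}\label{thm2}
Let $K^\star=\infty$.
\begin{enumerate}
\item[(a)] Let $i$ be a Burgers mode, $H\in\cS(\R)$ and $0<t\le T$. The occupation measure $t^{-1}\int_0^t\delta_{\cZ^{n,i}_r(H)}\dd r$ converges weakly, in probability, to $\mathcal N(0,\|H\|^2)$. In particular, no subsequence of $\cZ^{n,i}$ is tight in $\cD([0,T],\cS'(\R))$.
\item[(b)] If $\gamma\le2$ or $K=0$, the colour modes converge jointly, in finite-dimensional distributions, to independent stationary solutions of $OU(\lambda_i)$.
\item[(c)] If $\gamma>2$ and $K>0$, the colour modes converge jointly, in finite-dimensional distributions, to
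\[
\cZ^i_t(H)=\mathcal U^i_t\big(H(\cdot+B^{\lambda_i}_t)\big),\qquad
B^\ell_t=\sum_{j:\,e_j\ne0}\frac{e_j}{\lambda_j-\ell}\,\mathsf W_j\big(2Km_a(\ell-\lambda_j)t\big).
\]
Here $\mathcal U^i$ is the stationary solution of $OU(0)$ with $D$ replaced by the constant $D_{\lambda_i}\in(0,\infty)$ of \eqref{Dell}, the $\mathsf W_j$ are two-sided standard Brownian motions, and all the $\mathcal U^i$ and $\mathsf W_j$ are independent.
\end{enumerate}
\end{thm}

\begin{rem}
In (c), $B^\ell$ is a Brownian motion with variance $2K|m_a|\sum_{j:e_j\neq0}e_j^2/|\ell-\lambda_j|>0$ per unit time. For $H\ne0$ and $t>0$, the pair $(\cZ^i_0(H),\cZ^i_t(H))$ is a nontrivial mixture of centred Gaussian vectors, so it is not Gaussian. For the ABC model, colour modes occur in cases (I) and (II) of \cite{CGMO}.
\end{rem}

The first step is the following.

\begin{prop}\label{proptight}
If $K^\star<\infty$, then $(\cZ^n)_n$ is tight and its limit points are continuous.
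\end{prop}

\section{Proof of Proposition \ref{proptight}}\label{sectight}

All estimates in this section and the next are uniform in time and under translations of the test functions.

\subsection{Expansion of the Dynkin martingale}
For a summable sequence $G$ we have $\mathsf L_n\sum_xG(x)f_x=\sum_{x\ne y}c_{\{x,y\}}(G(y)-G(x))f_x$. We insert \eqref{eigen}. The constant $e_i$ contributes nothing, because $a$ is odd. Hence
\begin{equation}\label{dynkin}
\cZ^{n,i}_t(H)=\cZ^{n,i}_0(H)+\int_0^t\cZ^{n,i}_r(\LL^n_{\lambda_i}H)\dd r-2\kappa_n\int_0^tQ^{n,i}_r(H)\dd r+\mathcal M^{n,i}_t(H).
\end{equation}
Here $\mathcal M^{n,i}(H)$ is a martingale, $\LL^n_\lambda$ has symbol $-\psi_n+2\iota K_n\lambda\omega_n$, and
\[
Q^{n,i}_t(H)=n\sum_{x,z}a(z)\big[H_t(\tfrac{x+z}n)-H_t(\tfrac xn)\big]f^i_xE_{x+z},\qquad H_t=H^{t\sv^i_n/n}.
\]
By \eqref{symb}, $\LL^n_\lambda H\to\LL_\lambda H$ in $H^1(\R)$.

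For $h\in\cS(\R)^d$ put $\cZ^n_t(h)=\sum_i\cZ^{n,i}_t(h_i)$. The corresponding martingale has jumps $O(n^{-1/2})$, and its bracket has density $\Gamma^n_t(h)=\Theta\sum_bc_b(\nabla_b\cZ^n_t(h))^2$. We claim that
\begin{equation}\label{bracket}
\Gamma^n_t(h)\le C,\qquad\Gamma^n_t(h)\to2\sum_i\cP(h_i)\quad\text{in }L^2(\nu).
\end{equation}
Indeed, let $g_x=\frac\Theta n\sum_{i,z}s(z)[h_{i,t}(\frac{x+z}n)-h_{i,t}(\frac xn)]^2$. Since $\Theta\sum_zs(z)(1\wedge z^2/n^2)\le C$, we have $g_x\le C/n$ and $\sum_xg_x\le C$. This gives the bound. Changing $\eta(x)$ changes $\Gamma^n_t$ by at most $Cg_x$, so its variance is $O(1/n)$ by the Efron--Stein inequality. In the mean, the odd part of $c_b$ drops out by exchange symmetry, and products of different modes drop out by orthogonality. The mean is therefore $2\sum_xg_x=-\frac2n\sum_{i,x}(h_{i,t}\LL^n_0h_{i,t})(x/n)$, which has the stated limit.

\subsection{The nonlinear term}
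For $u,V\in L^2(\nu)$ and $\mu>0$ set
\[
\cD_n(u)=\Theta\sum_bs_b\|\nabla_bu\|^2,\qquad
\|V\|_{-1,\mu}=\sup_u\frac{|\langle V,u\rangle|}{(\mu\|u\|^2+\cD_n(u))^{1/2}} .
\]
We use the Kipnis--Varadhan inequality in the form
\begin{equation}\label{KV}
\E\sup_{t_0\le t'\le t}\Big|\int_{t_0}^{t'}V_r(\eta^n_r)\dd r\Big|^2\le C\big(1+\mu(t-t_0)\big)\int_{t_0}^t\|V_r\|_{-1,\mu}^2\dd r .
\end{equation}
For $\mu=0$ this is \cite[Lemma 4.3]{CLO}; see also \cite[Ch.~2]{KLO}. For $\mu>0$, write $V=\mu g-\Theta\mathsf Sg$ and apply Cauchy--Schwarz to the first term.

Fix a smooth $1$-mollifier $\phi$ and put $\phi_\eps=\eps^{-1}\phi(\cdot/\eps)$. With $b^{ij}_n=(\sv^i_n-\sv^j_n)/n$, define
\begin{equation}\label{Qeps}
Q^{n,i,\eps}_t(H)=\sum_je_j\int H'(\xi)\,\cZ^{n,i}_t(\phi_\eps^\xi)\,\cZ^{n,j}_t\big(\phi_\eps^{\xi+tb^{ij}_n}\big)\dd\xi .
\end{equation}

\begin{lem}\label{lemQ}
If $\gamma<3/2$, then $\kappa_n\|Q^{n,i}_t(H)\|_{-1,1}\to0$. If $\gamma\ge3/2$, then
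\begin{gather}
\|Q^{n,i}_t(H)\|^2_{-1,\mu}\le C\mu^{-1/3}\|H'\|^2\qquad(\mu\ge1),\label{Qbound}\\
\lim_{\eps\to0}\limsup_{n\to\infty}\sup_t\|Q^{n,i}_t(H)-m_aQ^{n,i,\eps}_t(H)\|_{-1,1}=0.\label{Qrepl}
\end{gather}
\end{lem}

The lemma is proved in Section \ref{secquad}.

\begin{proof}[Proof of Proposition \ref{proptight}]
By Mitoma's criterion \cite{Mit}, it suffices to treat each term of \eqref{dynkin}. The martingale converges to a Brownian motion by \eqref{bracket}. By \eqref{static}, the increment of the linear term over $[r,t]$ has second moment $O((t-r)^2)$. If $\gamma<3/2$, the nonlinear term vanishes uniformly in time by \eqref{KV}. Otherwise, \eqref{KV} and \eqref{Qbound} with $\mu=T/(t-r)$ bound the second moment of its increment by $C\kappa_n^2\|H'\|^2(t-r)^{4/3}$. Kolmogorov's criterion concludes the proof.
\end{proof}

For $\gamma\ge3/2$ and any value of $K^\star$, these estimates give
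\begin{equation}\label{incr}
\E|\cZ^{n,i}_t(H)-\cZ^{n,i}_r(H)|^2\le C_H\big(|t-r|+\kappa_n^2|t-r|^{4/3}\big).
\end{equation}
If $\gamma>2$, one can take $C_H=C(\|H'\|^2+\|H''\|^2)$. To see this, apply Taylor's formula with integral remainder in $\Gamma^n_t$ and in $\LL^n_\lambda H$, and use $\sum_zz^2s(z)<\infty$.

\section{Proof of Lemma \ref{lemQ}}\label{secquad}

\begin{lem}\label{lemtrace}
Let $\rho(f)=\rho(g)=0$, let $(q_x(z))_{x\in\Z,z\ne0}$ be square summable, and put $\hat q_x(k)=\sum_{z\ne0}q_x(z)e^{\iota kz/n}$. Then
\[
\Big\|\sum_x\sum_{z\ne0}q_x(z)f_xg_{x+z}\Big\|^2_{-1,\mu}\le C\int_{|k|\le\pi n}\frac1n\sum_x|\hat q_x(k)|^2\,\frac{\mathrm dk}{\mu+\psi_n(k)} .
\]
\end{lem}
\begin{proof}
Given $u$, put $w_x(y)=\langle u,f_xg_y\rangle$ for $y\ne x$. For $x\notin\{y,y'\}$ we have $w_x(y')-w_x(y)=\langle\nabla_{y,y'}u,f_xg_y\rangle$. Bessel's inequality gives
\[
\sum_{x\ne y}|w_x(y)|^2\le C\|u\|^2,\qquad\sum_{x\notin\{y,y'\}}|w_x(y')-w_x(y)|^2\le C\|\nabla_{y,y'}u\|^2 .
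\]
Set $w_x(x)=w_x(x+1)$. Since $s(z)\le Cs(z-1)$ for $z\ne1$, the bond $\{x,y\}$ is controlled by the bond $\{x+1,y\}$. Hence
\[
\sum_x\Big\{\mu\sum_y|w_x(y)|^2+\Theta\sum_{y,y'}s(y'-y)|w_x(y')-w_x(y)|^2\Big\}\le C\big(\mu\|u\|^2+\cD_n(u)\big).
\]
The expression in braces is the quadratic form on $\ell^2(\Z)$ with symbol $\mu+\psi_n(n\,\cdot)$. Now apply Parseval's identity and Cauchy--Schwarz to $\sum_{x,z}q_x(z)w_x(x+z)$.
\end{proof}

Keeping only the terms $|z|\le\pi n/|k|$ in $\psi_n$, we find
\begin{equation}\label{psilow}
\psi_n(k)\ge c|k|^{\gamma\wedge(3/2)},\qquad1\le|k|\le\pi n .
\end{equation}
For $\gamma=2$ those terms give $ck^2\log(e\pi n/|k|)/\log n$, and one distinguishes $|k|\le\sqrt n$ from $|k|>\sqrt n$.

\begin{proof}[Proof of Lemma \ref{lemQ}]
Write $H$ for $H_t$. The kernel of $Q^{n,i}_t(H)$ is $q_x(z)=na(z)[H(\frac{x+z}n)-H(\frac xn)]$. By Minkowski's inequality,
\begin{equation}\label{mink}
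\Big(\frac1n\sum_x|\hat q_x(k)|^2\Big)^{1/2}\le\sum_z|a(z)|\min\big\{|z|\|H'\|,\,Cn\|H\|_{H^1}\big\}.
\end{equation}
With Lemma \ref{lemtrace} and \eqref{psilow}, this proves \eqref{Qbound}. For $\gamma<3/2$, let $\vartheta_n$ be $1$, $\log n$ or $n^{1-\gamma}$, according as $\gamma>1$, $\gamma=1$ or $\gamma<1$. Both \eqref{mink} and $\int_{|k|\le\pi n}(1+\psi_n)^{-1}$ are $O(\vartheta_n)$. So $\kappa_n^2\|Q^{n,i}_t(H)\|^2_{-1,1}\le Cn^{2\gamma-3}\vartheta_n^3\to0$.

It remains to prove \eqref{Qrepl}. Since $E=\sum_je_jf^j$,
\[
Q^{n,i,\eps}_t(H)=\sum_{x,z}q^\eps_x(z)f^i_xE_{x+z},\qquad
q^\eps_x(z)=\frac1n\int H'(\xi)\phi_\eps(\tfrac xn-\xi)\phi_\eps(\tfrac{x+z}n-\xi)\dd\xi .
\]
The part $z=0$ tends to zero in $L^2(\nu)$: its variance is $O_\eps(1/n)$, and its mean tends to $e_i\|\phi_\eps\|^2\int H'=0$. To the rest we apply Lemma \ref{lemtrace}, with kernel $q-m_aq^\eps$. For $n\ge1/\eps$, the quantity $n^{-1}\sum_x|\hat q_x(k)-m_a\hat q^\eps_x(k)|^2$ is bounded uniformly in $k,n,\eps$. For fixed $k$, dominated convergence in $z$ gives $n^{-1}\sum_x|\hat q_x(k)-m_aH'(x/n)|^2\to0$. Moreover,
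\[
|\hat q^\eps_x(k)-H'(x/n)|\le C\big(\eps(1+|k|)+(n\eps)^{-1}\big)\sup_{|\xi-x/n|\le1}\big(|H'|+|H''|\big)(\xi).
\]
By \eqref{psilow}, dominated convergence in $k$ yields \eqref{Qrepl}.
\end{proof}

\section{Characterization of the limit points}\label{secchar}

The next lemma, proved in Section \ref{seccross}, removes the terms $j\ne i$ from \eqref{Qeps}.

\begin{lem}\label{lemcross}
Let $K^\star\in(0,\infty]$, $\lambda_i\ne\lambda_j$, $h\in\cS(\R)^d$ and $\eps>0$. Then, uniformly in $\xi$,
\[
\E\Big|\int_{t_0}^te^{\iota\cZ^n_r(h)}\cZ^{n,i}_r(\phi_\eps^\xi)\,\cZ^{n,j}_r\big(\phi_\eps^{\xi+rb^{ij}_n}\big)\dd r\Big|\longrightarrow0 .
\]
\end{lem}

The term $j=i$ equals $e_i\cQ^\eps_H(\cZ^{n,i}_t)$, where $\cQ^\eps_H(\cZ)=\int H'(\xi)\cZ(\phi_\eps^\xi)^2\dd\xi$. By \eqref{static}, such integrals are bounded in $L^2$ and are approximated by Riemann sums uniformly in $n$. They therefore pass to the limit together with the fields.

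\subsection{Identification of the limiting equations}

\begin{prop}\label{propmarg}
If $K^\star<\infty$, the $i$-th component of any limit point is a stationary solution of $SBE(\lambda_i,\kappa^i)$.
\end{prop}
\begin{proof}
For condition (1) it suffices to change one mollifier at a time and, by approximation in $L^2$, to take the mollifiers smooth. Replacing $\phi_2$ by $\phi_3$ produces the kernel $q(x,y)=\int H'(\xi)\phi_1(x-\xi)(\phi_2-\phi_3)(y-\xi)\dd\xi$. It satisfies
\[
\Big|\int q(x,y)e^{\iota ky}\dd y\Big|\le2(1\wedge\eps|k|)\,(|H'|*\phi_1)(x).
\]
Apply \eqref{KV} and Lemma \ref{lemtrace} to the discretised kernel, whose diagonal is negligible as before, and let $n\to\infty$. Since $\int(1\wedge\eps|k|)^2(1+|k|^{3/2})^{-1}\dd k\le C\eps^{1/2}$, we obtain (1).

For (2), pass to the limit in \eqref{dynkin}. The martingales have bounded fourth moments, and their bracket is identified by \eqref{bracket}. If $K^\star=0$, the nonlinear term vanishes. Otherwise, by \eqref{KV}, \eqref{Qrepl} and Lemma \ref{lemcross}, it differs from $-\kappa^i\int_0^t\cQ^\eps_H(\cZ^{n,i}_r)\dd r$ by an error which vanishes in $L^1$ as $n\to\infty$ and then $\eps\to0$. Condition (3) follows by replacing $E$ with $-E$.
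\end{proof}

\subsection{The Kolmogorov equation}
We expand a square-integrable function of $d$ independent white noises in Wiener chaos, $u=\sum_mI_m(u_m)/m!$. We view its kernels as one function $u(X)$ of a finite unordered tuple $X$ of points $x^i=(x,i)\in\R\times\{1,\dots,d\}$. With $\int\mathrm dX=\sum_m\frac1{m!}\int_{(\R\times\{1,\dots,d\})^m}$, we have $(u,v):=\E[uv]=\int u(X)v(X)\dd X$. Let $\cH$ be the space with norm
\begin{equation}\label{Hnorm}
\|u\|_\cH^2=\sum_m\frac1{m!}\int\Big(1+\sum_{l\le m}|k_l|^\alpha\Big)|\hat u_m|^2 .
\end{equation}
Let $\mathbf L$ be the sum, over all variables, of $\LL_{\lambda_i}$ acting on a variable of type $i$. Define $\mathbf L_0$ in the same way from $\LL_0$. For $\alpha\ge3/2$ put
\[
\fb_i(v,u)=\iint\partial_xv(x^i,Y)\,u(x^i,x^i,Y)\dd x\dd Y,\qquad\fa_i(v,u)=\fb_i(v,u)-\fb_i(u,v).
\]
These forms are bounded on each chaos of $\cH$; see \eqref{sector}.

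Let $\cT$ be the set of real $h\in\cS(\R)^d$ whose Fourier transform has compact support in $\R\setminus\{0\}$. It is dense in $H^1(\R)^d$. For $h\in\cT$ let $F_h=\exp(\iota\cZ(h)+\|h\|^2/2)$. Its kernels are $F_h(X)=\prod_{x^i\in X}\iota h_i(x)$, and
\[
\mathbf LF_h=F_h\sum_i\big[\iota\cZ^i(\LL_{\lambda_i}h_i)-\cP(h_i)\big].
\]

\begin{definition}
A process $\cZ$ whose time marginals are $d$ independent standard white noises has \emph{property (K)} if the following holds. Let $G$ be a finite product of variables $F_{h}(\cZ_r)$, with various $h\in\cT$ and $r\le t_0$. Then $u_t=\E[G\,|\,\cZ_t=\cdot\,]$ belongs to $L^2([t_0,T];\cH)$, and for $v=F_h$, $h\in\cT$,
\begin{equation}\label{kolm}
(v,u_t)-(v,u_{t_0})=\int_{t_0}^t\Big[(\mathbf Lv,u_r)-\sum_i\kappa^i\fa_i(v,u_r)\Big]\dd r .
\end{equation}
\end{definition}

\begin{prop}\label{propuniq}
Property (K) determines the finite-dimensional distributions.
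\end{prop}

This is proved in Appendix \ref{appuniq}. To verify (K) we collect four facts, valid for any $K^\star$. Let $G_n$ be uniformly bounded and measurable with respect to $(\eta^n_r)_{r\le t_0}$. Put $u^n_t=\E[G_n\,|\,\eta^n_t=\cdot\,]$ and $F^n_t=F_h(\cZ^n_t)$. The function $u^n_t$ evolves by the adjoint semigroup, so
\begin{equation}\label{energy}
|u^n_t|\le C,\qquad\int_{t_0}^T\cD_n(u^n_t)\dd t\le C .
\end{equation}

\emph{First,} a second-order Taylor expansion and \eqref{bracket} give, in $L^2(\nu)$ and uniformly in $t$,
\begin{equation}\label{expand}
(\partial_t+\Theta\mathsf L_n)F^n_t=(\mathbf LF_h)(\cZ^n_t)-2\iota\kappa_nF^n_t\sum_iQ^{n,i}_t(h_i)+o(1).
\end{equation}

\emph{Second,} let $F$ be in the linear span of the $F_h$. The same expansion gives $\Theta\mathsf S[F(\cZ^n_t)]=(\mathbf L_0F)(\cZ^n_t)+o(1)$. By Cauchy--Schwarz for $\cD_n$,
\begin{equation}\label{lsc}
\big|\E[G_n(\mathbf L_0F)(\cZ^n_t)]\big|\le\cD_n(u^n_t)^{1/2}\big(\|(-\mathbf L_0)^{1/2}F\|+o(1)\big)+o(1).
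\end{equation}
This span is a core for $\mathbf L_0$, because it is dense and invariant under $e^{t\mathbf L_0}$.

\emph{Third,} $\Theta\sum_bs_b|\nabla_bF^n_t|^2\le C$, so $\cD_n(u^n_tF^n_t)\le C(1+\cD_n(u^n_t))$. If $K^\star>0$, then \eqref{energy}, \eqref{Qrepl} and Lemma \ref{lemcross} give
\begin{equation}\label{weighted}
\lim_{\eps\to0}\limsup_{n\to\infty}\Big|\int_{t_0}^t\E\Big[G_nF^n_r\big\{Q^{n,i}_r(h_i)-m_ae_i\cQ^\eps_{h_i}(\cZ^{n,i}_r)\big\}\Big]\dd r\Big|=0 .
\end{equation}

\emph{Fourth,} for $\alpha\ge3/2$ and $u\in\cH$,
\begin{equation}\label{epslim}
\lim_{\eps\to0}\big(\iota F_h\cQ^\eps_{h_i}(\cZ^i),u\big)=\fa_i(F_h,u),
\end{equation}
and the left side is bounded by $C_h\|u\|_\cH$ uniformly in $\eps$. Indeed, write $u(\phi,Y)=\int\phi(x)u(x^i,Y)\dd x$. The product formula for Wiener integrals gives
\[
(F_h\cZ^i(\phi)^2,u)=\int F_h(Y)\Big[u(\phi,\phi,Y)+2\iota\langle h_i,\phi\rangle u(\phi,Y)+\big(\|\phi\|^2-\langle h_i,\phi\rangle^2\big)u(Y)\Big]\dd Y .
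\]
Use this with $\phi_\eps^\xi$ in place of $\phi$, and integrate against $\iota h_i'(\xi)$. By the trace theorem in $H^{3/4}(\R^2)$, the first term is bounded as claimed and tends to $\fb_i(F_h,u)$. The second tends to $-\fb_i(u,F_h)$. The third tends to zero, since $\int h_i'=\int h_i'h_i^2=0$.

\subsection{Decoupling of the fields}
\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\cZ$ be a limit point. Given $G$ as in (K), let $G_n$ be the same function of $\cZ^n$. By \eqref{lsc} and the core property, $\|(-\mathbf L_0)^{1/2}u_t\|^2\le\liminf_n\cD_n(u^n_t)$ along the convergent subsequence. Fatou's lemma and \eqref{energy} give $u\in L^2([t_0,T];\cH)$.

Now multiply Dynkin's formula for $F^n_t$ by $G_n$, take expectations, and use \eqref{expand}. If $K^\star=0$, the nonlinear term vanishes by Lemma \ref{lemQ} and the bound on $\cD_n(u^n_tF^n_t)$. Otherwise it is identified by \eqref{weighted} and \eqref{epslim}. This proves \eqref{kolm}. So $\cZ$ has property (K), and the whole sequence converges by Propositions \ref{proptight} and \ref{propuniq}.

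Let $\tilde\cZ$ have independent components, with $\tilde\cZ^i$ distributed as $\cZ^i$. Each $G$ in (K) factorises as $\prod_iG^i$, where $G^i$ depends only on the $i$-th component. The function $u^i_t=\E[G^i\,|\,\cZ^i_t=\cdot\,]$ is obtained from $\E[G^i\,|\,\cZ_t=\cdot\,]$ by keeping only the tuples of type $i$. It therefore belongs to $L^2([t_0,T];\cH)$, and it satisfies \eqref{kolm} when $h$ has only an $i$-th component. For $\tilde\cZ$, the conditional expectation of $G$ is $\prod_iu^i_t$. This product has finite energy, because its factors are bounded. It satisfies \eqref{kolm} by the Leibniz rule. Hence $\tilde\cZ$ has property (K), and so has the law of $\cZ$. Proposition \ref{propmarg} identifies the components.
\end{proof}

\subsection{The Burgers modes above the threshold}
The following Liouville theorem is proved in Appendix \ref{appliou}. It concerns a single white noise, so we drop the index of $\fa$.

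\begin{prop}\label{propliou}
Let $\alpha\in[3/2,2]$ and $u\in\cH$. If $\fa(F_h,u)=0$ for all $h\in\cT$, then $u$ is constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
We use test functions with only an $i$-th component. Fix $g\in\cT$ and $t_0<t$. Let $G_n=F_{-g}(\cZ^{n,i}_{t_0})$, and let $\tau$ be an independent uniform time in $[t_0,t]$. Along a subsequence, $(G_n,\cZ^{n,i}_\tau)$ converges in law to a pair $(G,\cZ)$, where $\cZ$ is a white noise and $\E G=1$. Put $u=\E[G\,|\,\cZ=\cdot\,]$. Averaging \eqref{lsc} over time shows that $u\in\cH$.

Divide the Dynkin identity of the previous proof by $\kappa_n\to\infty$. Only the nonlinear term survives, and \eqref{weighted} and \eqref{epslim} give $m_ae_i\fa(F_h,u)=0$. Since $m_ae_i\ne0$, Proposition \ref{propliou} gives $u=1$. The subsequence was arbitrary, so
\[
\int_{t_0}^t\E\big[F_{-g}(\cZ^{n,i}_{t_0})F_g(\cZ^{n,i}_r)\big]\dd r\longrightarrow t-t_0 .
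\]
Integrating over $t_0$, we obtain $t^{-1}\int_0^te^{\iota\cZ^{n,i}_r(g)}\dd r\to e^{-\|g\|^2/2}$ in $L^2$. By \eqref{static} this extends to every multiple $g$ of $H$, which proves the first assertion.

If $H\ne0$, a c\`adl\`ag limit point would satisfy $t^{-1}\int_0^te^{\iota\cZ_r(H)}\dd r=e^{-\|H\|^2/2}<1$ for all $t$. But the left side tends to a number of modulus one as $t\to0$.
\end{proof}

\section{Crossed fields}\label{seccross}

In \cite{CGMO,CCGO} the crossed terms are removed by a Riemann--Lebesgue lemma. We need an argument that also works when $\kappa_n\to\infty$.

\begin{proof}[Proof of Lemma \ref{lemcross}]
For large $n$ we have $c\le\kappa_n\le C\sqrt n$ and $|b^{ij}_n|\ge c\kappa_n\sqrt n$. Put $\delta_n=\kappa_n^{-1}n^{-3/8}$. Then
\[
\delta_n\to0,\qquad\kappa_n^2\delta_n^{4/3}\le Cn^{-1/6},\qquad|b^{ij}_n|\delta_n\ge cn^{1/8}.
\]
Split $[t_0,t]$ into intervals of length $\delta_n$. The leftover contributes $O(\delta_n)$. On an interval $[r_0,r_0+\delta_n]$, replace $\cZ^n_r$ by $\cZ^n_{r_0}$ in all three factors, without changing the test functions. By \eqref{static} and \eqref{incr}, the error in $L^1$ is $o(\delta_n)$. What remains is
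\[
\delta_ne^{\iota\cZ^n_{r_0}(h)}\cZ^{n,i}_{r_0}(\phi_\eps^\xi)\,\cZ^{n,j}_{r_0}(\bar\phi),
\]
where $\bar\phi$ is the average of the translates of $\phi_\eps$ over an interval of length $|b^{ij}_n|\delta_n$. By Young's inequality, $\|\bar\phi\|_{H^1}\le C_\eps n^{-1/16}$. So this term is also $o(\delta_n)$ in $L^1$, by \eqref{static}.
\end{proof}

\section{Proof of Theorem \ref{thm2}(b) and (c)}\label{seccol}

Throughout this section $K^\star=\infty$, so that $\gamma>3/2$.

\subsection{Tagged particles}
Construct the process from independent Poisson clocks, exchanging the two particles of a bond $b$ at rate $c_b$ even when they are of the same species. Let $X^x_t$ be the position at \emph{microscopic} time $t$ of the particle started at $x$. These trajectories depend on the initial configuration only through its levels.

Fix a level $\ell$, and put $\sigma=\one_{\{E=\ell\}}$ and $\rho_\ell=\rho(\sigma)$. For a particle of level $\ell$, let $\zeta^x_t$ be the configuration of levels seen from it. This is a Markov process with generator $\mathcal L=\sum_bc_b\nabla_b=\mathcal L^s+K_n\mathcal L^a$, where now the exchange in $\nabla_b$ is followed by recentring if $0\in b$. Under $\nu^\ell=\nu(\cdot\,|\,\sigma_0=1)$ it is stationary, by translation invariance and because $x\mapsto X^x_t$ is a bijection. Its Dirichlet form is comparable to $\cD^\ell(u)=\sum_bs_b\|\nabla_bu\|^2$, which is the form of $\mathcal L^s$. So it is ergodic, by the Hewitt--Savage law. Statements about a single particle always refer to $\nu^\ell$.

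We have
\begin{equation}\label{tagged}
\bar X^x_t:=X^x_t-2K_nm_a\ell t=x+M^x_t+A^x_t,\qquad A^x_t=\int_0^tV(\zeta^x_r)\dd r,
\end{equation}
where $M^x$ is the compensated sum of the jumps and $V=-2K_n\sum_zza(z)E_z$.

\begin{lem}\label{lemA}
For every integer $l\ge1$,
\[
\E(A^0_t)^2\le Ct(\epsilon_l+K_n^2l+K_n)+Cl,\qquad\epsilon_l=\sum_{z\ne0}|z|^{-\gamma}(1\wedge|z|/l).
\]
\end{lem}
\begin{proof}
Let $\varphi_l(y)=(-1)\vee(y/l)\wedge1$ and $\partial_z\varphi(y)=\varphi(y+z)-\varphi(y)$. Then $\partial_z\varphi_l$ has constant sign, sums to $2z$, and satisfies $\|\partial_z\varphi_l\|^2_{\ell^2}\le C|z|(1\wedge|z|/l)$. Take $L=l\vee\lceil K_nt\rceil$ and
\[
\chi=\sum_{y\ne0}(\varphi_l-\varphi_L)(y)(\sigma_y-\rho_\ell).
\]
By independence, $\|\chi\|^2\le CL$ and $\cD^\ell(\chi)\le C\sum_zs(z)\|\partial_z(\varphi_l-\varphi_L)\|^2_{\ell^2}\le C\epsilon_l$.

A particle of level $\ell$ at $y$ jumps by $z$ with odd rate $2K_na(z)(\ell-E_{y+z})$. The tagged particle jumps by $-z$ with odd rate $-2K_na(z)(\ell-E_{-z})$. Both jumps change their relative position from $y$ to $y+z$, and both rates vanish when the target has level $\ell$. Therefore
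\[
\mathcal L^a\chi=W_l-W_L,\qquad W_l=2\sum_z\sum_{y\ne0}a(z)\,\partial_z\varphi_l(y)\,\sigma_y(E_{-z}-E_{y+z}).
\]
We estimate $W_l$ and $W_L$ differently.

The terms with $y=-z$ vanish. Every other term is odd under the exchange of the sites $-z$ and $y+z$. In $W_l$ these sites are at distance at most $l+3|z|$. Write the exchange as a product of exchanges of neighbours in $\Z\setminus\{0\}$, each used at most twice. This gives $\|\nabla_{-z,y+z}u\|^2\le C(l+|z|)\cD^\ell(u)$. As $\gamma>3/2$,
\[
|\langle W_l,u\rangle|\le C\sum_{z\neq0}|z|^{-\gamma}(l+|z|)^{1/2}\cD^\ell(u)^{1/2}\le C\sqrt l\,\cD^\ell(u)^{1/2}.
\]
In $W_L$, the sums $\sum_{y\ne0}\partial_z\varphi_L(y)\sigma_y-2z\rho_\ell$ and $\sum_{y\ne0}\partial_z\varphi_L(y)\sigma_yE_{y+z}$ both have norm at most $C\|\partial_z\varphi_L\|_{\ell^2}\le C|z|L^{-1/2}$. Hence $K_nW_L=-2\rho_\ell V+K_nU$ with $\|U\|\le CL^{-1/2}$. Altogether,
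\[
2\rho_\ell V=\mathcal L\chi-\mathcal L^s\chi-K_nW_l+K_nU .
\]
Integrate over $[0,t]$ and take second moments. By Dynkin's formula, the first term contributes at most $C(L+t\epsilon_l)$. The next two contribute at most $Ct(\epsilon_l+K_n^2l)$, by the Kipnis--Varadhan inequality for $\zeta^0$. The last contributes at most $CK_n^2t^2/L\le CK_nt$.
\end{proof}

In case (b), $A^0_{t\Theta}/n\to0$ in $L^2$. If $\gamma\le2$, take $l=1$ and use $\Theta=o(n^2)$. If $K=0$, let $n\to\infty$ and then $l\to\infty$. In this case we set $N^x=M^x$ and $B^n=0$.

\subsection{The corrector in case (c)}
We first reduce to $K_n\equiv K$, by a comparison of semigroups of the kind used in \cite{QS}. With $\mathsf L=\mathsf S+K\mathsf A$ and $\delta=K/K_n-1$, we have $\mathsf L_n=(K_n/K)(\mathsf L+\delta\mathsf S)$. Duhamel's formula and the energy inequalities for the two semigroups give, for local $F,G$ and all $t$,
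\[
\big|\langle G,(e^{t(\mathsf L+\delta\mathsf S)}-e^{t\mathsf L})F\rangle\big|
=\Big|\delta\int_0^t\langle e^{(t-r)(\mathsf L^*+\delta\mathsf S)}G,\mathsf Se^{r\mathsf L}F\rangle\dd r\Big|\le C|\delta|\|F\|\|G\|.
\]
By the Markov property, the joint characteristic function of the fields at times $t_j$ is within $O(\delta)$ of that for the constant sequence $K$ at times $t_jK_n/K$. The moving frames agree. For the constant sequence and a colour mode of level $\ell$, the variables $f^i_x$ are independent and centred given the levels and the trajectories. So Lemma \ref{lemA} gives
\[
\E|\cZ^{n,i}_t(H)-\cZ^{n,i}_r(H)|^2\le\|H'\|^2n^{-2}\,\E(\bar X^0_{|t-r|n^2})^2\le C(|t-r|+n^{-2}),
\]
and the change of times is negligible. From now on $K_n\equiv K$ in case (c).

Let $u_\mu=(\mu-\mathcal L)^{-1}V$ for $0<\mu\le1$. By Lemma \ref{lemA},
\[
\mu\|u_\mu\|^2+\tfrac12\cD^\ell(u_\mu)\le\langle V,u_\mu\rangle=\frac{\mu^2}2\int_0^\infty e^{-\mu t}\,\E(A^0_t)^2\dd t\le C .
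\]
So $\mu u_\mu\to0$. Along a sequence $\mu\to0$, the family $(\nabla_bu_\mu)_b$ converges weakly, for the norm $(\sum_bs_b\|\cdot\|^2)^{1/2}$, to some $(\Xi_b)_b$. Put $\Delta_{\{0,z\}}=z+\Xi_{\{0,z\}}$, and $\Delta_b=\Xi_b$ if $0\notin b$. Let $N^x$ be the compensated jump martingale which jumps by $\Delta_b(\zeta^x_{t-})$ when the bond $b$, seen from the particle, is used. Then $\E(N^0_t)^2=2D_\ell t$, where
\begin{equation}\label{Dell}
D_\ell=\tfrac12\sum_b\nu^\ell(c_b\Delta_b^2)<\infty .
\end{equation}
Taking weak limits in $L^2$ in Dynkin's formula for $u_\mu$, we obtain
\begin{equation}\label{NR}
\bar X^x_t=x+N^x_t-R^x_t,\qquad R^x_t=\text{weak-}\lim_\mu\big[u_\mu(\zeta^x_t)-u_\mu(\zeta^x_0)\big].
\end{equation}
By the first identity and Lemma \ref{lemA}, $\E(R^0_t)^2\le C(1+t)$.

We now show that $R^x$ is almost independent of $x$. Let $\tau_x$ denote the shift. On $\{\sigma_x=\sigma_y=1\}$, put $g_\eta(x,y)=\Xi_{\{0,y-x\}}(\tau_x\eta)$, with $g_\eta(x,x)=0$. Exchanging two particles of the same level does not change the levels. Hence $g_\eta(x,y)$ is the weak limit of $u_\mu(\tau_y\eta)-u_\mu(\tau_x\eta)$. It follows that, almost surely,
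\begin{equation}\label{cocycle}
g(x,y)+g(y,z)=g(x,z),\qquad R^y_t-R^x_t=g_{\eta_t}(X^x_t,X^y_t)-g_{\eta_0}(x,y),
\end{equation}
where $\eta_t$ is the configuration at microscopic time $t$. For the second identity, take weak limits on each event $\{X^x_t=x',X^y_t=y'\}$.

Let $y_1$ be the first positive site of level $\ell$. It has a geometric law, and $\|\nabla_{\{0,z\}}u_\mu\|\le Cs(z)^{-1/2}$. So $g(0,y_1)$ is integrable, and its mean is the limit of the means of $u_\mu\circ\tau_{y_1}-u_\mu$. These vanish, because $\tau_{y_1}$ preserves $\nu^\ell$. The map $\tau_{y_1}$ is also ergodic. Birkhoff's theorem and \eqref{cocycle} give $g(0,y)=o(|y|)$ almost surely as $|y|\to\infty$.

This has two consequences. First, $D_\ell>0$, since otherwise $g(0,y)=-y$. Second, for each $C$, the maximum of $|g|/n$ over a deterministic window of length $Cn$ tends to zero in $\nu$-probability. Let $x_0$ be the first nonnegative site of level $\ell$ at time zero, and put $B^n_t=-R^{x_0}_{tn^2}/n$. Both $B^n_t$ and $\bar X^0_{tn^2}/n$ are tight. Applying \eqref{cocycle}, with windows centred at $0$ and at $2Km_a\ell tn^2$, we find
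\begin{equation}\label{common}
\frac{\bar X^x_{t\Theta}}n=\frac xn+\frac{N^x_{t\Theta}}n+B^n_t+o(1)\quad\text{on }\{\sigma_x=1\}.
\end{equation}
The error tends to zero in probability, uniformly in $|x|\le Cn$. Here and below, $\sigma_x$ and $f^j_x$ refer to time zero. By \eqref{tagged}, the relation \eqref{common} also holds in case (b).

\subsection{A law of large numbers}
Let $\Lambda$ be the L\'evy process with generator $\LL_\ell$ in case (b), and $D_\ell\partial^2$ in case (c). We write $\E_\Lambda$ for the expectation over $\Lambda$ alone.

\begin{lem}\label{lemLLN}
Let $\Phi:\R\times\R^m\to\R$ be bounded, continuous and compactly supported in its first variable. For any $t_1,\dots,t_m\in[0,T]$, in probability,
\[
\frac1{n\rho_\ell}\sum_x\sigma_x\Phi\Big(\frac xn,\Big(\frac{\bar X^x_{t_j\Theta}}n\Big)_j\Big)-\int\E_\Lambda\Phi\big(\xi,(\xi+\Lambda_{t_j}+B^n_{t_j})_j\big)\dd\xi\longrightarrow0 .
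\]
Moreover, $\bar X^0_{t\Theta}/n$ is tight for each $t$.
\end{lem}
\begin{proof}
We use \eqref{common}, the tightness of $B^n$ and L\'evy's continuity theorem. They reduce the first claim to showing that, for $G\in C_c(\R)$ and a step function $k$,
\begin{equation}\label{char}
\frac1{n\rho_\ell}\sum_x\sigma_xG(\tfrac xn)\exp\Big(\frac\iota n\int_0^Tk(r)\dd N^x_{r\Theta}\Big)\longrightarrow\Big(\int G\Big)\exp\Big(-\int_0^T\Psi(k(r))\dd r\Big)
\end{equation}
in probability, where $\E e^{\iota k\Lambda_t}=e^{-t\Psi(k)}$. Taking expectations in \eqref{char} then gives the second claim.

In case (b), put $\Delta_{\{0,z\}}=z$ and $\Delta_b=0$ for $0\notin b$. In case (c), an $L^2$ approximation lets us assume that the $\Delta_b$ are bounded and that only finitely many are nonzero, with $D_\ell$ changed according to \eqref{Dell}. In both cases, each exchange makes only a bounded number of the $N^x$ jump. The function
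\[
\Psi_n(k,\zeta)=\Theta\sum_bc_b\big(1-e^{\iota k\Delta_b/n}+\iota k\Delta_b/n\big)
\]
is bounded uniformly in $n$ and $\zeta$. So
\[
Y^x_t=\exp\Big(\frac\iota n\int_0^tk(r)\dd N^x_{r\Theta}+\int_0^t\Psi_n(k(r),\zeta^x_{r\Theta})\dd r\Big)
\]
are uniformly bounded, purely discontinuous martingales. Since boundedly many of them jump at once,
\[
\E\Big|\frac1n\sum_x\sigma_xG(\tfrac xn)(Y^x_T-1)\Big|^2\le\frac C{n^2}\sum_xG(\tfrac xn)^2\longrightarrow0 .
\]
It remains to check that $\int_0^T\Psi_n(k(r),\zeta^0_{r\Theta})\dd r\to\int_0^T\Psi(k(r))\dd r$ in probability. In case (b), $\Psi_n(k,\cdot)$ has mean $\psi_n(k)-2\iota K_n\ell\omega_n(k)\to\Psi(k)$. It is a sum over $z$ of independent terms, whose oscillations have bounded sum and are at most $CK_n\Theta/n^2\to0$. So its variance vanishes. In case (c), $\Psi_n(k,\cdot)\to\frac12k^2\sum_bc_b\Delta_b^2$ uniformly, and the ergodic theorem applies.
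\end{proof}

\subsection{Identification of the common shift}

\begin{lem}\label{lemB}
In case (c), the processes $B^n$ associated with the levels $\ell$ converge jointly, in finite-dimensional distributions, to the processes $B^\ell$.
\end{lem}
\begin{proof}
Fix $t$ and $q\ge1$. Let $\Phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Consider the current
\[
J=\sum_x\sigma_x\Big[\Phi\Big(\frac{\bar X^x_{tn^2}}{qn}\Big)-\Phi\Big(\frac x{qn}\Big)\Big].
\]
Since $\E(\bar X^0_{tn^2})^2\le Cn^2$, the terms with $|x|>q'n$, $q'>2q$, contribute at most $Cn/q'$ in $L^1$. Also, $\int[\Phi((\xi+y)/q)-\Phi(\xi/q)]\dd\xi=y$ and $\E\Lambda_t=0$. So Lemma \ref{lemLLN} gives
\begin{equation}\label{JB}
J/(n\rho_\ell)-B^n_t\to0\quad\text{in probability.}
\end{equation}
Similarly, $\sum_x[\Phi(\frac{x+y}{qn})-\Phi(\frac x{qn})]=y+O(1)$ and $\E\bar X^0_{tn^2}=0$, so $\E J=O(1)$.

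By Lemma \ref{lemmodes}, $\sigma=\rho_\ell+\rho_\ell\sum_j\frac{e_j}{\ell-\lambda_j}f^j$, the sum being over the Burgers modes. Put $y_j=2Km_a(\ell-\lambda_j)tn^2$ and
\[
J'=\rho_\ell\sum_j\frac{e_j}{\ell-\lambda_j}\sum_x\Big[\Phi\Big(\frac{x-y_j}{qn}\Big)-\Phi\Big(\frac x{qn}\Big)\Big]f^j_x .
\]
For $y\in\Z$, the function $H=\Phi(\cdot/q)-\Phi((\cdot-y/n)/q)$ has compact support, and $\|H'\|^2+\|H''\|^2\le C/q$. Let $\tau_y$ act on both the initial configuration and the clocks. Expanding $\sigma$ at times $0$ and $tn^2$ gives
\[
(J-J')-(J-J')\circ\tau_y=\rho_\ell\sqrt n\sum_j\frac{e_j}{\ell-\lambda_j}\Big[\cZ^{n,j}_t(H^{y_j/n})-\cZ^{n,j}_0(H^{y_j/n})\Big]+O(1).
\]
By \eqref{incr} with $\kappa_n=K\sqrt n$, the right side has $L^2$ norm at most $Cnq^{-1/2}+C$, uniformly in $y$. Average over $y$ and apply the spatial ergodic theorem. Since $\E(J-J')=O(1)$, we get $\E|J-J'|\le Cnq^{-1/2}+C$.

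Replacing $\Phi$ by $\one_{(0,\infty)}$ changes $J'$ by $O(\sqrt{qn})$ in $L^2$. Combine this with \eqref{JB}, and let $n\to\infty$ and then $q\to\infty$. We obtain
\[
B^n_t-\sum_j\frac{e_j}{\ell-\lambda_j}\,\frac1n\sum_x(\one_{x>y_j}-\one_{x>0})f^j_x\to0\quad\text{in probability.}
\]
The lemma follows from the central limit theorem, since the $f^j$ are orthonormal.
\end{proof}

\subsection{Conclusion}
Fix colour modes $i_1,\dots,i_m$, times $t_1,\dots,t_m$ and test functions $H_1,\dots,H_m$. A colour mode of level $\ell$ has the same velocity as the particles of that level, so
\[
\sum_j\cZ^{n,i_j}_{t_j}(H_j)=\frac1{\sqrt n}\sum_x\sum_jf^{i_j}_xH_j(\bar X^x_{t_j\Theta}/n).
\]
Condition on the initial levels and the trajectories. The terms indexed by $x$ are then independent, centred and $O(n^{-1/2})$. The conditional variance is $\Sigma_n=\sum_{j,j':\,i_j=i_{j'}}\Sigma_n^{jj'}$, where, with $\ell=\lambda_{i_j}$,
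\[
\Sigma_n^{jj'}=\frac1{n\rho_\ell}\sum_x\sigma_xH_j(\bar X^x_{t_j\Theta}/n)\,H_{j'}(\bar X^x_{t_{j'}\Theta}/n).
\]
This is bounded, so the conditional characteristic function at $1$ is $\exp(-\Sigma_n/2+o(1))$.

By tightness of $\bar X^0_{t\Theta}/n$, the terms $|x|>qn$ are negligible in $L^1$ as $q\to\infty$, uniformly in $n$. By Lemmas \ref{lemLLN} and \ref{lemB}, the $\Sigma_n^{jj'}$ therefore converge jointly in law to
\[
\int\E_\Lambda\Big[H_j(\xi+\Lambda_{t_j}+B^\ell_{t_j})\,H_{j'}(\xi+\Lambda_{t_{j'}}+B^\ell_{t_{j'}})\Big]\dd\xi,
\]
with $B^\ell=0$ in case (b). In case (b) this is the covariance of $OU(\ell)$. In case (c) it is the covariance, given the $\mathsf W_j$, of the limit in the statement. Taking expectations completes the proof of Theorem \ref{thm2}.\qed

\appendix

\section{Uniqueness for the Kolmogorov equation}\label{appuniq}

Let $\|\cdot\|_*$ be the norm \eqref{Hnorm} with $|k|^\alpha$ replaced by $\varsigma(k)=k^2\wedge|k|^{3/2}$. For $\alpha\in[3/2,2]$ we have $\|\cdot\|_*\le\|\cdot\|_\cH$. If $v$ is in the $m$-th chaos and $u$ in the $(m+1)$-th, then
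\begin{equation}\label{sector}
|\fb_i(v,u)|\le Cm^{3/4}\|v\|_*\|u\|_* .
\end{equation}
For other pairs of chaoses $\fb_i$ vanishes. Bounds of this type are due to \cite{GP20,GPP}. To prove \eqref{sector}, note that $\int(|q|^{3/2}+|k-q|^{3/2})^{-1}\dd q=C|k|^{-1/2}$. For fixed $Y$, Cauchy--Schwarz in Fourier variables therefore bounds the integral over $x$ by $C\|v(\cdot,Y)\|_{\dot H^{3/4}(\R)}\|u(\cdot,\cdot,Y)\|_{\dot H^{3/4}(\R^2)}$. After integration in $Y$, this is at most $C\sqrt m$ times the product of the Fock seminorms with weight $\sum_l|k_l|^{3/2}$. Finally, $\sum_{l\le m}|k_l|^{3/2}\le m^{1/4}(1+\sum_l\varsigma(k_l))$, as one sees by separating the terms with $|k_l|\le m^{-1/2}$.

\begin{proof}[Proof of Proposition \ref{propuniq}]
By induction on the number of times, it suffices to show that $u_{t_0}$ determines $u_t$. Let $w\in L^2([t_0,T];\cH)$ be the difference of two solutions, so that $w_{t_0}=0$. Replace $h$ by a multiple of itself in \eqref{kolm} and compare Taylor coefficients. By polarisation, \eqref{kolm} holds when $v$ is a symmetrised tensor product of elements of $\cT$. We may then assume that $w$ is real.

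If all $\kappa^i$ vanish, the Fourier transform of each kernel solves a linear ordinary differential equation at almost every point, so $w=0$.

Otherwise $\alpha\ge3/2$ and $|\omega(k)|\le C|k|^\alpha$. By \eqref{sector} and density, \eqref{kolm} holds for all $v\in\cH$ with finitely many chaoses. The projection $w^{\le m}$ on the chaoses up to $m$ thus has its time derivative in $L^2([t_0,T];\cH')$, and may be used as a test function. We have $(\mathbf Lw^{\le m},w)\le0$ and $\fa_i(w^{\le m},w^{\le m})=0$. Writing $w^m$ for the $m$-th chaos, we are left with
\[
\tfrac12\|w^{\le m}_t\|^2\le C\sum_i\int_{t_0}^T|\fb_i(w^m_r,w^{m+1}_r)|\dd r\le Cm^{3/4}\int_{t_0}^T\big(\|w^m_r\|_\cH^2+\|w^{m+1}_r\|_\cH^2\big)\dd r .
\]
The last integrals are summable in $m$, so the right side tends to zero along a subsequence. Hence $w=0$.
\end{proof}

\section{A Liouville theorem for the Burgers generator}\label{appliou}

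We prove Proposition \ref{propliou}. We localise $u$ in a window of length $R$, at a cost $O(1/R)$, and then raise the density in that window by $R^{-3/4}$. This barely changes the measure, but it produces a velocity much larger than $1/R$.

As in Appendix \ref{appuniq}, we may assume that $u$ is real and that $\fa(v,u)=0$ whenever $v$ has finitely many chaoses and $\|v\|_*<\infty$. By Plancherel's identity,
\begin{equation}\label{gagl}
\|w\|_*^2\asymp\|w\|^2+\iint_{|y-y'|\le4}\frac{\|w(y,\cdot)-w(y',\cdot)\|^2}{|y-y'|^{5/2}}\dd y\dd y' .
\end{equation}

\emph{Step 1: an estimate near the outermost point.}
Put $|X|=\max_{x\in X}|x|$, with $|\emptyset|=0$. Singling out the outermost point shows that, for $F\ge0$,
\begin{equation}\label{outer}
\iint_{|x|>|Y|}F(x,Y)\dd x\dd Y\le\int F(X)\dd X .
\end{equation}
We claim that
\begin{equation}\label{key}
\iint_{|x|>|Y|}\ \sup_{y:\,||y|-|x||\le4}|w(y,x,Y)|^2\dd x\dd Y\le C\|w\|_*^2 .
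\end{equation}
Apply the embedding $H^{3/4}\subset L^\infty$ in the variable $y$, on the intervals of length $8$ centred at $\pm x$. It bounds the supremum by a constant times
\[
\int_{|y|>|x|}|w(y,x,Y)|^2\dd y+\iint_{|y-y'|\le4}\frac{|w(y,x,Y)-w(y',x,Y)|^2}{|y-y'|^{5/2}}\dd y\dd y' .
\]
Use \eqref{outer} twice for the first term and once for the second. By \eqref{gagl}, this proves \eqref{key}.

\emph{Step 2: localisation.}
Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $R\ge1$ put $B(X)=\beta(|X|/R)$. If $|y-y'|\le4$, then $|B(y,X)-B(y',X)|\le C|y-y'|\one_{|y|\ge|X|-4}$. Moreover,
\[
\iint_{|y|\ge|X|-4}|w(y,X)|^2\dd y\dd X\le C\|w\|_*^2,
\]
by \eqref{outer} on $\{|y|>|X|\}$ and by \eqref{key} on the rest. So \eqref{gagl} gives $\|Bw\|_*\le C\|w\|_*$.

Since $B(x,x,Y)=B(x,Y)$, the Leibniz rule gives
\[
\fa(v,Bw)=\fa(Bv,w)-\mathfrak c(v,w)-\mathfrak c(w,v),\qquad
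\mathfrak c(v,w)=\iint\partial_xB(x,Y)\,v(x,Y)\,w(x,x,Y)\dd x\dd Y .
\]
We have $|\partial_xB(x,Y)|\le CR^{-1}\one_{|x|>|Y|}$. So \eqref{outer} and \eqref{key} give $|\mathfrak c(v,w)|\le CR^{-1}\|v\|\|w\|_*$.

Let $\Pi$ multiply the $m$-th chaos by $\beta(m/R^4)$. By \eqref{sector},
\[
|\fa(v,\Pi u)|=|\fa(v,\Pi u)-\fa(\Pi v,u)|\le CR^{-4}R^3\|v\|_*\|u\|_* .
\]
The function $u^R=B\Pi u$ has finitely many chaoses and is supported in $\{|X|\le2R\}$. It is bounded in $\|\cdot\|_*$, converges to $u$ in $L^2$, and satisfies
\begin{equation}\label{almost}
|\fa(v,u^R)|\le CR^{-1}\|v\|_*\qquad\text{for all }v .
\end{equation}
The same bound holds for its translates $\tau_yu^R$.

\emph{Step 3: a Galilean transformation.}
Let $\theta=R^{-3/4}$ and $g=\theta\beta(\cdot/4R)$, so that $\|g\|_{H^1}\to0$ as $R\to\infty$. Define
\[
\mathsf Dw(X)=\int g(y)w(y,X)\dd y,\qquad\mathsf D^*w(X)=\sum_{x\in X}g(x)w(X\setminus x),\qquad\partial w(X)=\sum_{x\in X}\partial_xw(X).
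\]
Let $w$ have finitely many chaoses, finite norm $\|w\|_*$, and support in $\{|X|\le3R\}$, where $g=\theta$. The definitions give
\[
\mathsf D\partial w=\partial\mathsf Dw,\qquad\fb(\mathsf D^*v,w)=\fb(v,\mathsf Dw),\qquad\fb(w,\mathsf D^*v)=\fb(\mathsf Dw,v)+2\theta(v,\partial w).
\]
The pairing $(v,\partial w)$ makes sense because the kernels are in $H^{3/4}$. By induction, $\fa(\mathsf D^{*j}v,w)=\fa(v,\mathsf D^jw)-2j\theta(v,\partial\mathsf D^{j-1}w)$. Summing the finitely many nonzero terms,
\begin{equation}\label{gal}
\fa(e^{\pm\mathsf D^*}v,w)=\fa(v,e^{\pm\mathsf D}w)\mp2\theta(v,\partial e^{\pm\mathsf D}w).
\end{equation}

Consider the Weyl operators $U_\pm=e^{-\|g\|^2/2}e^{\pm\mathsf D^*}e^{\mp\mathsf D}$. They are unitary and converge strongly to the identity as $\|g\|\to0$. They also satisfy $(U_\pm w)(y,\cdot)=U_\pm[w(y,\cdot)\pm g(y)w]$, so $\|U_\pm w\|_*\le C\|w\|_*$ by \eqref{gagl}.

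Take $w=\tau_yu^R$ with $|y|\le R$. Apply \eqref{gal} with the upper sign to the pair $(e^{-\mathsf D}u^R,w)$, and with the lower sign to the pair $(e^{\mathsf D}w,u^R)$. Add the two identities. Since $\fa$ and $\partial$ are antisymmetric,
\[
\fa(U_+u^R,w)+\fa(U_-w,u^R)=-4\theta(U_+u^R,\partial w).
\]
By \eqref{almost}, the left side is $O(1/R)$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dy}(U_+u^R,\tau_yu^R)\Big|\le CR^{-1/4},\qquad|y|\le R .
\]
Integrating in $y$ and letting $R\to\infty$ gives $(u,\tau_yu)=\|u\|^2$ for every $y$. So $u$ is translation invariant. Its kernels of order $m\ge1$ are square integrable and therefore vanish.\qed

\end{document}
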